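\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Jb}{\bar J}
\newcommand{\Wb}{\bar W}
\newcommand{\JO}{J_{\mathrm O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CRB}{CRB}
\allowdisplaybreaks
\begin{document}
\title{Global Optimality of OFDM for the Expected Cram\'er--Rao Bound of Data-Bearing Waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When data symbols are reused for sensing, the Fisher information matrix is random, and the expected Cram\'er--Rao bound (CRB) depends on the modulation basis. Liu \emph{et al.} conjectured that orthogonal frequency division multiplexing (OFDM) minimizes the expected ranging CRB over all unitary bases when the constellation has kurtosis below two. We prove that, once the block length exceeds a threshold, OFDM minimizes the entire expected CRB matrix in the positive semidefinite order. The threshold does not depend on the competing basis or on the target geometry, so the targets may be arbitrarily close. The result also covers joint delay, Doppler and angle estimation. The conjecture was posed with conditioning on a regularity event. For each fixed geometry and long blocks, we prove it exactly for a class of events that includes invertibility of the Fisher information. For narrower events, we prove it up to an error smaller than every power of the block length. Finally, we show that a threshold is necessary: at every block length, OFDM is strictly suboptimal for some 16-point constellation of kurtosis below $4/3$.
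\end{abstract}

\section{Introduction}
In integrated sensing and communication, the transmitted payload also serves as the probing signal. A monostatic receiver knows this payload, but it changes from block to block, and so does the Fisher information matrix (FIM) of the targets. Accuracy is then measured by the Cram\'er--Rao bound (CRB) averaged over the data \cite{miller,tradeoff}. Single-carrier transmission, orthogonal frequency division multiplexing (OFDM) and orthogonal time frequency space modulation all apply a unitary matrix to the symbols. It is natural to ask which unitary matrix is best for sensing.

For correlation sidelobes, the answer is known. OFDM minimizes the average ranging sidelobe level with a cyclic prefix \cite{sidelobe}, and the expected integrated sidelobe level without one \cite{aperiodic}. These criteria depend on the constellation only through its kurtosis $\kappa$. The expected CRB involves the inverse of a random matrix, and depends on the whole symbol distribution.

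The closest work is \cite{liu}. It factors the FIM into a geometric part and the random subcarrier powers, and deduces from Jensen's inequality that OFDM is optimal for constant-modulus symbols. For $\kappa<2$, which includes quadrature amplitude modulation (QAM), it proves two results for large block length $N$. OFDM outperforms every waveform whose basis vectors all have normalized root-mean-square (RMS) bandwidth bounded away from zero. Also, OFDM is a stationary point with positive semidefinite Hessian. Global optimality is left open as \cite[Conjecture~1]{liu}.

The difficulty is that the gap to OFDM can be arbitrarily small. A competing basis may mix only a few adjacent subcarriers, and its second-order effect on the delay estimates may nearly cancel. An expansion with an additive remainder then cannot determine the sign of the gap.

In this paper, we bound every remainder by a small multiple of the gap itself. Our contributions are the following.
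\begin{itemize}
\item We prove that OFDM minimizes the expected CRB of every linear combination of the parameters, over all unitary bases, for all sufficiently large $N$. The threshold is uniform in the geometry. We also identify the leading term of the gap and the cases of equality.
\item We extend the comparison to expectations conditioned on regularity events, the form in which the conjecture was posed.
\item We show that no block length works for all constellations with $\kappa<2$.
\end{itemize}

Section~\ref{sec:model} states the problem, and Section~\ref{sec:fim} describes the structure of the FIM. Section~\ref{sec:main} gives the main results, and Section~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{Problem Formulation}\label{sec:model}
\subsection{Transmission Model}
The entries of $s\in\mathbb C^N$ are independent and identically distributed (i.i.d.) on a finite constellation that does not contain zero. As in \cite{liu}, we assume that $s_i$ and $-s_i$ have the same distribution, and that
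\[
\E|s_i|^2=1,\qquad \E s_i^2=0 .
\]
The kurtosis is $\kappa\triangleq\E|s_i|^4$. The smallest and largest values of $|s_i|^2$ are $p_-$ and $p_+$, so $0<p_-\le1\le p_+$.

A waveform is a unitary matrix $V$, and $x=Vs$ is the vector of subcarrier values. A time-domain basis $U$ corresponds to $V=FU$, where $F$ is the unitary Fourier matrix. OFDM is $V=I$.

\subsection{Channel Model}
The receiver knows $x$ and observes
\[
y_n=x_nh_n(\theta)+\text{noise},\qquad 0\le n<N,
\]
where $\theta\in\R^d$ is unknown and the noise is white circular Gaussian with variance $\sigma_{\rm w}^2$. In the \emph{ranging model} of \cite{liu},
\begin{equation}\label{eq:ranging}
h_n=\sum_{l=1}^L\beta_le^{-j2\pi n\tau_l/N},\qquad
\theta=(\tau,\Re\beta,\Im\beta)\in\R^{3L},
\end{equation}
with distinct delays $\tau_l$ and nonzero gains $\beta_l$.

We also consider a \emph{general multipath model}. Here $N=N_1N_2$, the index $n=(n_1,n_2)$ runs over an $N_1\times N_2$ time--frequency grid, and
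\begin{equation}\label{eq:general}
h_n=\sum_{l=1}^Lc_l(\theta)\,e^{-j2\pi n_1\tau_l(\theta)/N_1}e^{j2\pi n_2\nu_l(\theta)/N_2}.
\end{equation}
The delays $\tau_l$ and Doppler shifts $\nu_l$ are real, and the complex vectors $c_l$ contain the gains and receive array responses. All are arbitrary differentiable functions of $\theta$. Thus $\theta$ may consist of channel parameters, or of positions and velocities. Model \eqref{eq:ranging} is a special case with $N_2=1$.

In both models, the FIM given the data is \cite{kay,liu}
\begin{equation}\label{eq:fim}
J_V=\sum_n|x_n|^2W_n,\qquad
W_n\triangleq\frac{2}{\sigma_{\rm w}^2}\Re\Big\{\Big(\frac{\partial h_n}{\partial\theta}\Big)^{\Hh}\frac{\partial h_n}{\partial\theta}\Big\}\succeq0 .
\end{equation}
Its mean $\Jb=\sum_nW_n$ does not depend on $V$, and we assume throughout that $\Jb\succ0$. The FIM of OFDM is denoted by $\JO$. It always satisfies $p_-\Jb\preceq\JO\preceq p_+\Jb$.

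\subsection{Waveform Selection Problem}
For $e\in\R^d$, the CRB of $e^\T\theta$ is
\begin{equation}\label{eq:var}
f_e(J)\triangleq\sup_{v\in\R^d}\big(2e^\T v-v^\T Jv\big)\in[0,\infty].
\end{equation}
This equals $e^\T J^{-1}e$ when $J$ is invertible. In model \eqref{eq:ranging}, the ranging CRB is $\CRB_\tau(J)\triangleq\sum_{l=1}^Lf_{e_l}(J)$, where $e_l$ is the $l$th coordinate vector.

Our objective is to compare $\E f_e(J_V)$ with $\E f_e(\JO)$ for all $V$. Conjecture~1 of \cite{liu} asserts that OFDM minimizes the expected ranging CRB, with each waveform conditioned on its own high-probability regularity event. We first treat the unconditioned expectation, and then the effect of conditioning.

\section{Fisher Information Matrix of a Unitary Waveform}\label{sec:fim}
We introduce two quantities. The first measures how far a waveform is from OFDM. The second measures how much a single subcarrier can matter.

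\subsection{Exact Decomposition}
Let $B_{ni}\triangleq|V_{ni}|^2$, which defines a doubly stochastic matrix, and let
\[
Q_{ik}\triangleq\sum_nV_{ni}^*V_{nk}W_n,\qquad \Wb_i\triangleq Q_{ii}=\sum_nB_{ni}W_n .
\]
Expanding \eqref{eq:fim} gives $J_V=D+X$, where
\begin{equation}\label{eq:DX}
D\triangleq\sum_i|s_i|^2\Wb_i,\qquad X\triangleq\sum_{i\ne k}s_i^*s_kQ_{ik}.
\end{equation}
Both matrices are real and symmetric. Spreading the symbols thus has two opposite effects. It averages the weights in $D$, which reduces the fluctuation of the FIM, and it creates the cross terms $X$, which increase it.

\begin{definition}
The \emph{mixing matrix} of $V$ is
\begin{equation}\label{eq:Gamma}
\Gamma\triangleq\sum_{n,i}B_{ni}(W_n-\Wb_i)\Jb^{-1}(W_n-\Wb_i)\succeq0 .
\end{equation}
\end{definition}
It vanishes exactly when each symbol occupies only subcarriers that have the same weight $W_n$.

\subsection{Coherence of the Weights}
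\begin{definition}
Let $\mathcal T\subset\R^N$ be the span of the sequences $n\mapsto[W_n]_{a,b}$, $1\le a,b\le d$. The \emph{coherence} of the weights is
\[
\eps\triangleq\max\{\|g\|_\infty:\ g\in\mathcal T,\ \|g\|_2=1\}.
\]
\end{definition}

\begin{proposition}\label{prop:coh}
In model \eqref{eq:general}, $\eps\le8K^24^K/\sqrt N$, where $K=3L^2$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:coh}.
\end{proof}
No separation between the paths is required. Inequalities of this type for exponential sums are well known \cite{borwein,ckps}. We include a short proof and do not optimize the constant.

\section{Expected Cram\'er--Rao Bound}\label{sec:main}
\subsection{Comparison with OFDM}
The following result uses only the form of \eqref{eq:fim}. Define
\[
G_e\triangleq\E\big[e^\T\JO^{-1}\Gamma\JO^{-1}e\big].
\]

\begin{proposition}\label{prop:main}
There are $\eps_0,c,C>0$, depending only on $d$ and the symbol distribution, with the following property. Let $W_n\succeq0$ be real $d\times d$ matrices with $\Jb\succ0$ and coherence $\eps\le\eps_0$. Then, for every unitary $V$ and every $e\in\R^d$,
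\begin{align}
\E f_e(J_V)-\E f_e(\JO)&\ge(2-\kappa-C\eps)\,G_e,\label{eq:main}\\
G_e&\ge c\,e^\T\Jb^{-1}\Gamma\Jb^{-1}e.\label{eq:Glow}
\end{align}
If, in addition, $J_V\succeq\rho\Jb$ for all data and some $0<\rho\le1$, then the left side of \eqref{eq:main} is at most $(2-\kappa+C\eps/\rho)G_e$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The proof shows that, to leading order, averaging the weights lowers the expected CRB by $(\kappa-1)G_e$, while the cross terms raise it by $G_e$. The last assertion shows that the coefficient $2-\kappa$ cannot be improved. It also shows that the condition on the kurtosis is needed. For $\kappa>2$ and small $\eps$, every $V$ close enough to $I$ with $G_e>0$ outperforms OFDM.

\begin{corollary}\label{cor:opt}
Let $\kappa<2$. There is $N_\star$, depending only on $L$, $d$ and the symbol distribution, such that in model \eqref{eq:general} with $N\ge N_\star$,
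\[
\E f_e(J_V)\ge\E f_e(\JO)\qquad\text{for all unitary $V$ and all $e$.}
\]
Equality holds for all $e$ if and only if $\Gamma=0$. In the ranging model, this means that $V$ is a permutation matrix up to phases.
\end{corollary}
\begin{proof}
The inequality, and the necessity of $\Gamma=0$, follow from Propositions~\ref{prop:coh} and~\ref{prop:main}. If $\Gamma=0$, then $X=0$ by \eqref{eq:Gid}, so $J_V\succeq p_-\Jb$, and the upper bound in Proposition~\ref{prop:main} gives equality. In the ranging model, $[W_n]_{1,1}$ is a fixed positive multiple of $n^2$. The $W_n$ are therefore distinct, and $\Gamma=0$ forces each column of $V$ to have one nonzero entry.
\end{proof}

When $J_V$ is always invertible, the corollary says that $\E[J_V^{-1}]\succeq\E[\JO^{-1}]$. The same waveform is therefore optimal for delays, gains, angles, velocities and positions, and for every nonnegative combination of their bounds.

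\subsection{Conditioning on Regularity Events}
For some waveforms, $J_V$ is singular with small positive probability, and the expected CRB can be infinite. This is why \cite{liu} conditions on a regularity event. We allow a range of such events. For $0<\rho_-<1<\rho_+$, let
\[
\mathcal R_V\triangleq\{\rho_-\Jb\preceq J_V\preceq\rho_+\Jb\}.
\]

\begin{proposition}\label{prop:cond}
Let $\kappa<2$.
\begin{enumerate}
\item[(a)] Under the assumptions of Proposition~\ref{prop:main}, let $\mathcal E$ and $\mathcal E'$ be any events of probability at least $1-\eta\ge1/2$. Then
\[
\E[f_e(J_V)\mid\mathcal E]-\E[f_e(\JO)\mid\mathcal E']
\ge(2-\kappa-C\eps)G_e-C\sqrt\eta\;e^\T\Jb^{-1}e .
\]
Moreover, $\Pr(\mathcal R_V^{c})\le C_k\eps^k$ for every $k\ge1$, where $C_k$ depends only on $k$, $d$, $\rho_\pm$ and the symbol distribution.
\item[(b)] In the ranging model, fix $\tau$, $\beta$, $\rho_-<p_-$ and $\rho_+>p_+$. For all sufficiently large $N$, every unitary $V$, and all events $\mathcal E\supseteq\mathcal R_V$ and $\mathcal E'\supseteq\mathcal R_I$,
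\[
\E[\CRB_\tau(J_V)\mid\mathcal E]\ge\E[\CRB_\tau(\JO)\mid\mathcal E'].
\]
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:cond}.
\end{proof}

Part (b) is the conjectured inequality, with no error term. It applies, in particular, when each waveform is conditioned on the invertibility of its FIM.

Part (b) does not cover events so narrow that they discard outcomes of OFDM itself. For these, with any fixed $\rho_-<1<\rho_+$, part (a) gives the inequality up to a relative error $O(N^{-k})$ for every $k$, uniformly in $V$ and in the geometry. Some error term is unavoidable for arbitrary events, as one sees by taking $V=I$ and $\mathcal E\ne\mathcal E'$.

\subsection{Necessity of a Threshold}
\begin{proposition}\label{prop:counter}
Consider the ranging model with $L=1$. For every $N\ge2$, there are a uniformly distributed 16-point constellation satisfying the assumptions of Section~\ref{sec:model}, with $\kappa<4/3$, and a unitary $V$, such that $J_V$ is always invertible and
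\[
\E\CRB_\tau(J_V)<\E\CRB_\tau(\JO).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}
Thus $N_\star$ cannot be bounded in terms of $L$ and an upper bound on $\kappa$ such as $4/3$. This differs from the sidelobe criterion of \cite{sidelobe}, for which $\kappa<2$ suffices at every block length.

\section{Conclusions}\label{sec:conc}
For kurtosis below two and long blocks, OFDM minimizes the expected CRB matrix over all unitary waveforms, uniformly in the target geometry. For a fixed geometry, its ranging optimality persists after conditioning on invertibility of the FIM. At any fixed block length, optimality fails for some constellation. Our constants come in part from finite-dimensional norm equivalence and compactness, so we do not obtain numerical thresholds. Whether the standard QAM constellations need a threshold at all remains open.

\appendices
\section{Proof of Proposition~\ref{prop:coh}}\label{app:coh}
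Let $g(n)=\sum_rq_r(n)\zeta_r^n$, where $|\zeta_r|=1$ and the $q_r$ are polynomials of degree less than $k_r$, with $\sum_rk_r=K$. We claim that, for every $M\ge1$,
\begin{equation}\label{eq:nik}
\max_{0\le n<M}|g(n)|^2\le\frac{8K^24^K}{M}\sum_{n=0}^{M-1}|g(n)|^2 .
\end{equation}
This is trivial for $M<4K$, so let $M\ge4K$.

For every integer $h$, the sequence $t\mapsto g(n+th)$ satisfies the recurrence with characteristic polynomial $\prod_r(z-\zeta_r^h)^{k_r}$. Its constant coefficient has modulus one, and its coefficient of $z^t$ has modulus at most $\binom Kt$. By the Cauchy--Schwarz inequality,
\[
|g(n)|^2\le4^K\sum_{t=1}^K|g(n+th)|^2 .
\]
At least $(M-1)/2$ indices lie on one side of $n$. Sum this inequality over the $\lfloor(M-1)/(2K)\rfloor\ge M/(8K)$ shortest nonzero steps $h$ toward that side. For each $t$, the indices $n+th$ are distinct and lie in $[0,M-1]$. This proves \eqref{eq:nik}.

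In model \eqref{eq:general}, each member of $\mathcal T$ is a sum of $L^2$ exponentials, multiplied by polynomials of degree at most two in each of $n_1$ and $n_2$. Applying \eqref{eq:nik} in each variable gives $\eps^2\le(8K^24^K)^2/(N_1N_2)$.\hfill$\square$

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}
Constants in this appendix depend only on $d$ and the symbol distribution, and on the order of a moment when one is specified.

\subsection{Normalization}
Replacing $W_n$ by $\Jb^{-1/2}W_n\Jb^{-1/2}$ and $e$ by $\Jb^{-1/2}e$ changes neither $\eps$ nor the assertions. We may therefore assume that $\Jb=I$. We write $f=f_e$ and $G=G_e$.

Let $S=BB^\T$, which is symmetric and doubly stochastic. Unitarity gives $\sum_{i,k}Q_{ik}^\Hh Q_{ik}=\sum_nW_n^2$. Expanding the squares in \eqref{eq:Gamma}, we obtain
\begin{equation}\label{eq:Gid}
\Gamma=\sum_nW_n^2-\sum_i\Wb_i^2=\sum_{i\ne k}Q_{ik}^\Hh Q_{ik}
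=\frac12\sum_{n,n'}S_{nn'}(W_n-W_{n'})^2 .
\end{equation}

Let $m=\dim\mathcal T\le d(d+1)/2$. Choose an orthonormal basis of $\mathcal T$, and let $w_n\in\R^m$ list its values at $n$. Then $\sum_nw_nw_n^\T=I_m$ and $|w_n|\le\eps$. Define
\[
A(z)\triangleq\sum_n(w_n^\T z)W_n,\qquad z\in\R^m .
\]
The matrix $[w_n^\T w_{n'}]$ is the orthogonal projection onto $\mathcal T$, so $A(w_n)=W_n$. Since $W_n\succeq0$ and $\sum_nW_n=I$, the spectral norms satisfy
\begin{equation}\label{eq:small}
\|A(z)\|\le\eps|z|,\qquad\|\Gamma\|\le\max_n\|W_n\|\le\eps^2 .
\end{equation}

Put $\xi_i=|s_i|^2-1$ and $\bar w_i=\sum_nB_{ni}w_n$. Then $\E\xi_i^2=\kappa-1$ and $|\bar w_i|\le\eps$. The matrices $\JO$, $D$ and $J_V$ equal $I+A(\cdot)$ evaluated, respectively, at
\[
z_{\rm O}=\sum_n\xi_nw_n,\qquad z_D=\sum_i\xi_i\bar w_i,\qquad
z_V=z_D+\sum_{i\ne k}s_i^*s_kq_{ik},
\]
where $q_{ik}=\sum_nV_{ni}^*V_{nk}w_n$. Note that $q_{ii}=\bar w_i$ and $\sum_{i,k}|q_{ik}|^2=m$.

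\subsection{Two Estimates}
For fixed vectors $v_i,v_{ik}$ in a Hilbert space and $2\le q<\infty$,
\begin{equation}\label{eq:mom}
\E\Big|\sum_i\xi_iv_i\Big|^q\le C\Big(\sum_i|v_i|^2\Big)^{q/2},\qquad
\E\Big|\sum_{i\ne k}s_i^*s_kv_{ik}\Big|^q\le C\Big(\sum_{i\ne k}|v_{ik}|^2\Big)^{q/2}.
\end{equation}
These follow from Bonami's inequality: a polynomial of degree $r$ in independent uniform signs, with values in a Hilbert space, has $L^q$ norm at most $(q-1)^{r/2}$ times its $L^2$ norm \cite[Ch.~3]{decoupling}. For the first bound, symmetrize. For the second, multiply the $s_i$ by independent signs, which does not change their distribution. In particular, each moment of $z_{\rm O}$, $z_D$ and $z_V$ is bounded by a constant.

Next, we define the seminorm in which all errors will be measured. If $\kappa>1$, let $\gamma$ be a standard Gaussian vector in $\R^m$, and put
\[
\Theta=\sum_{k=0}^{d-1}\E\big[A(\gamma)^kee^\T A(\gamma)^k\big],\qquad
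\Omega=\{z:\ p_-I\preceq I+A(z)\preceq p_+I\}.
\]
If $\kappa=1$, put $\Theta=ee^\T$ and $\Omega=\{0\}$. In both cases, $\Omega$ contains $z_{\rm O}$ and $z_D$, also after some $\xi_i$ have been permuted or set to zero. For $z\in\Omega$ and a complex $d\times d$ matrix $M$, define
\[
b(z)=(I+A(z))^{-1}e,\qquad\|M\|_*^2=\Tr(M\Theta M^\Hh).
\]

\begin{lemma}\label{lem:star}
If $\eps_0$ is small enough, then for all $M$ and all $z,z'\in\Omega$,
\begin{align}
|Mb(z)|&\le C(1+|z|)^d\|M\|_*,\label{eq:s1}\\
|Mb(z)-Mb(z')|&\le C|z-z'|(1+|z|+|z'|)^d\|M\|_*,\label{eq:s2}\\
\E|Mb(z_{\rm O})|^2&\ge c\|M\|_*^2.\label{eq:s3}
\end{align}
\end{lemma}
\begin{proof}
The case $\kappa=1$ is immediate, so let $\kappa>1$. For a $d\times d$ matrix $Z$, write $\det(I+tZ)=\sum_ra_r(Z)t^r$. The adjugate of $I+tZ$ has degree less than $d$ in $t$, and equals $\det(I+tZ)\sum_{k\ge0}(-tZ)^k$ as a power series. Hence
\[
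(I+Z)^{-1}=\sum_{k=0}^{d-1}\alpha_k(Z)Z^k,\qquad
\alpha_k(Z)=(-1)^k\frac{\sum_{r\le d-1-k}a_r(Z)}{\det(I+Z)} .
\]
On the compact convex set $p_-I\preceq I+Z\preceq p_+I$, the functions $\alpha_k$ are bounded and Lipschitz, and $\alpha_k(0)=(-1)^k$.

Let $P_k(z)=MA(z)^ke$. This is a homogeneous vector polynomial of degree $k$, and $\sum_k\E|P_k(\gamma)|^2=\|M\|_*^2$. All norms on polynomials of degree less than $d$ in $m$ variables are equivalent. So the coefficients of the $P_k$ are $O(\|M\|_*)$. Since $Mb(z)=\sum_k\alpha_k(A(z))P_k(z)$, this proves \eqref{eq:s1} and \eqref{eq:s2}.

Let $P=\sum_k(-1)^kP_k$. By \eqref{eq:small},
\[
|Mb(z)-P(z)|\le C\eps(1+|z|)^{d}\|M\|_* .
\]
The vector $z_{\rm O}$ has mean zero and covariance $(\kappa-1)I_m$. Its cumulants of order $r\ge3$ are $O(\sum_n|w_n|^r)=O(\eps)$. Its moments up to order $2d$ therefore differ by $O(\eps)$ from those of $\sqrt{\kappa-1}\,\gamma$, and
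\[
\E|Mb(z_{\rm O})|^2=\E|P(\sqrt{\kappa-1}\,\gamma)|^2+O(\eps)\|M\|_*^2 .
\]
The $\pm P_k$ are the homogeneous parts of $P$. By norm equivalence again, the first term on the right is at least a positive constant times $\|M\|_*^2$. This proves \eqref{eq:s3}.
\end{proof}

Set $G_*=\Tr(\Gamma\Theta)$. Taking $M=\Gamma^{1/2}$ in \eqref{eq:s1} and \eqref{eq:s3} gives
\begin{equation}\label{eq:equiv}
cG_*\le G\le CG_* .
\end{equation}
Since $\Theta\succeq ee^\T$, this proves \eqref{eq:Glow}.

Exchanging two of the $\xi_i$, or setting them to zero, moves $z_{\rm O}$ and $z_D$ by $O(\eps)$. By \eqref{eq:s2} and \eqref{eq:mom}, the corresponding vectors $b$ and $b^\circ$, before and after such a change, satisfy
\begin{equation}\label{eq:remove}
\big(\E|M(b-b^\circ)|^q\big)^{1/q}\le C\eps\|M\|_*
\end{equation}
for every fixed $M$ and $q$.

\subsection{Effect of Averaging the Weights}
We show that
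\begin{equation}\label{eq:loss}
\E f(\JO)-\E f(D)=(\kappa-1)G+O(\eps G_*).
\end{equation}
By Birkhoff's theorem \cite{birkhoff}, $B$ is a convex combination of permutation matrices. So there is a random permutation $\pi$, independent of $s$, with $\Pr(\pi(i)=n)=B_{ni}$. Let
\[
z'=\sum_i\xi_iw_{\pi(i)},\qquad J'=I+A(z'),\qquad
Y=J'-D=\sum_i\xi_i(W_{\pi(i)}-\Wb_i).
\]
Given $\pi$, the matrix $J'$ has the distribution of $\JO$. Given $s$, the matrix $Y$ has mean zero.

Put $b_D=b(z_D)$, $b'=b(z')$ and $u=b_D-b'$. From $Db_D=J'b'=e$ we get $J'u=Yb_D$ and
\begin{equation}\label{eq:trap}
f(J')-f(D)=-b_D^\T Yb'=-\tfrac12b_D^\T Yb_D-\tfrac12b'^\T Yb'+\tfrac12u^\T Yu .
\end{equation}
The first term on the right has mean zero.

For the last term, \eqref{eq:s1} gives $|u|\le C(1+|z_D|)^d\|Y\|_*$, and \eqref{eq:small} gives $\|Y\|\le\eps|z'-z_D|$. Apply H\"older's inequality and \eqref{eq:mom} conditionally on $\pi$. Since $\E\sum_i\|W_{\pi(i)}-\Wb_i\|_*^2=G_*$ by \eqref{eq:Gamma}, we obtain
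\begin{equation}\label{eq:u}
\E|u|^2\le CG_*,\qquad\E|u^\T Yu|\le C\eps G_* .
\end{equation}

For the middle term, note that the variables $\xi_{\pi^{-1}(n)}$ are i.i.d. and independent of $\pi$. Relabel them as $\xi_n$, so that $b'$ becomes $b=b(z_{\rm O})$. Since $\E\Wb_{\pi^{-1}(n)}=\sum_{n'}S_{nn'}W_{n'}$, averaging over $\pi$ gives
\begin{equation}\label{eq:dir}
\E[b'^\T Yb']=\frac12\sum_{n\ne n'}S_{nn'}\,\E\big[(\xi_n-\xi_{n'})\,b^\T(W_n-W_{n'})b\big].
\end{equation}

We evaluate each summand with an exchangeable pair, as in Stein's method \cite{stein}. Fix $n\ne n'$, and let $t=\xi_n-\xi_{n'}$ and $M=W_n-W_{n'}$. Exchanging $\xi_n$ and $\xi_{n'}$ preserves the joint distribution. It sends $t$ to $-t$, the matrix $\JO$ to $\tilde J=\JO-tM$, and $b$ to $\tilde b=b+t\tilde J^{-1}Mb$. Therefore,
\[
\E[t\,b^\T Mb]=\tfrac12\E\big[t(b^\T Mb-\tilde b^\T M\tilde b)\big]
=-\tfrac12\E\big[t^2(Mb+M\tilde b)^\T\tilde J^{-1}Mb\big].
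\]

Let $b^\circ$ be obtained by setting $\xi_n=\xi_{n'}=0$. In the last expectation, replace $\tilde J^{-1}$ by $I$, and both $b$ and $\tilde b$ by $b^\circ$. By \eqref{eq:small}, \eqref{eq:s1} and \eqref{eq:remove}, the error is $O(\eps)\|M\|_*^2$. Now $t$ is independent of $b^\circ$, and $\E t^2=2(\kappa-1)$. Using \eqref{eq:remove} once more,
\[
\E[t\,b^\T Mb]=-2(\kappa-1)\E|Mb|^2+O(\eps)\|M\|_*^2 .
\]
By \eqref{eq:Gid}, the sum \eqref{eq:dir} equals $-2(\kappa-1)G+O(\eps G_*)$. Together with \eqref{eq:trap} and \eqref{eq:u}, this proves \eqref{eq:loss}.

\subsection{Effect of the Cross Terms}
Let $r=Xb_D$, and choose $v=b_D-r$ in \eqref{eq:var}. Since $J_Vb_D=e+r$, we obtain
\begin{equation}\label{eq:Lambda}
f(J_V)\ge\Lambda\triangleq f(D)-b_D^\T Xb_D+|r|^2-r^\T(J_V-I)r .
\end{equation}
This holds whether or not $J_V$ is invertible.

The vector $b_D$ depends only on the moduli of the symbols, so $\E[b_D^\T Xb_D]=0$ by sign symmetry. By \eqref{eq:Gid}, $\sum_{i\ne k}\|Q_{ik}\|_*^2=G_*$. Hence \eqref{eq:small}, \eqref{eq:s1}, \eqref{eq:mom} and H\"older's inequality give
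\begin{equation}\label{eq:third}
\E\big[\|J_V-I\|^k|r|^2\big]\le C\eps^k\,\E\big[|z_V|^k(1+|z_D|)^{2d}\|X\|_*^2\big]\le C\eps^kG_*,\qquad k=1,2 .
\end{equation}

It remains to compute $\E|r|^2$. Averaging over the signs of the symbols removes all products of distinct pairs, so
\[
\E|r|^2=\sum_{i<k}\E\big|(s_i^*s_kQ_{ik}+s_k^*s_iQ_{ki})b_D\big|^2 .
\]
In the term $(i,k)$, replace $b_D$ by the vector $b^\circ$ obtained by setting $\xi_i=\xi_k=0$. By \eqref{eq:remove}, the error is $O(\eps)(\|Q_{ik}\|_*^2+\|Q_{ki}\|_*^2)$. The vector $b^\circ$ is independent of $(s_i,s_k)$. Since $\E|s_i|^2=1$ and $\E s_i^2=0$, the term becomes $\E|Q_{ik}b^\circ|^2+\E|Q_{ki}b^\circ|^2$. Restoring $b_D$ and summing gives
\[
\E|r|^2=\E|\Gamma^{1/2}b_D|^2+O(\eps G_*).
\]

Finally, $b_D=b'+u$. Here $\E|\Gamma^{1/2}b'|^2=G$, and $\E|\Gamma^{1/2}u|^2\le C\eps^2G_*$ by \eqref{eq:small} and \eqref{eq:u}. Thus $\E|r|^2=G+O(\eps G_*)$. Combining this with \eqref{eq:equiv}, \eqref{eq:loss} and \eqref{eq:third},
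\begin{equation}\label{eq:ELambda}
\E\Lambda=\E f(\JO)+(2-\kappa)G+O(\eps G).
\end{equation}
With \eqref{eq:Lambda}, this proves \eqref{eq:main}.

For the upper bound, note that $e-J_Vv=(J_V-I)r$. If $J_V\succeq\rho I$, then
\[
f(J_V)-\Lambda=(e-J_Vv)^\T J_V^{-1}(e-J_Vv)\le\rho^{-1}\|J_V-I\|^2|r|^2 .
\]
The assertion follows from \eqref{eq:third} and \eqref{eq:ELambda}.\hfill$\square$

\section{Proof of Proposition~\ref{prop:cond}}\label{app:cond}
\subsection{Arbitrary Events}
Use the normalization of Appendix~\ref{app:main}. We have $|b_D|\le|e|/p_-$, and $\|X\|$ and $\|J_V\|$ have bounded moments. So $\E\Lambda^2\le C|e|^4$. Since $f\ge0$,
\[
\E[f(J_V)\mid\mathcal E]\ge\E[f(J_V)1_{\mathcal E}]\ge\E[\Lambda1_{\mathcal E}]\ge\E\Lambda-C\sqrt\eta\,|e|^2 .
\]
Also,
\[
\E[f(\JO)\mid\mathcal E']\le\frac{\E f(\JO)}{1-\eta}\le\E f(\JO)+\frac{2\eta|e|^2}{p_-}.
\]
The inequality in (a) now follows from \eqref{eq:ELambda}. Outside $\mathcal R_V$, we have $\eps|z_V|\ge\min(1-\rho_-,\rho_+-1)$. Markov's inequality gives the bound on $\Pr(\mathcal R_V^c)$.

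\subsection{The Exact Inequality}
We return to the original coordinates. Constants may now depend also on $\tau$, $\beta$, $\sigma_{\rm w}$ and $\rho_\pm$.

In the ranging model, $W_n=W(n/N)$. The matrix $W(\omega)$ is real analytic in $\omega\in[0,1]$, and is built as in \eqref{eq:fim} from $h(\omega)=\sum_l\beta_le^{-j2\pi\omega\tau_l}$. The functions $e^{-j2\pi\omega\tau_l}$ and $\omega e^{-j2\pi\omega\tau_l}$ are linearly independent, so
\[
\Jb/N\to J_\infty\triangleq\int_0^1W(\omega)\,d\omega\succ0 .
\]
Let $\phi_N(\omega)=NW(\omega)\Jb^{-1}e_1$. It converges uniformly to $\phi(\omega)=W(\omega)J_\infty^{-1}e_1$. Put
\[
\bar\phi_i=\sum_nB_{ni}\phi_N(n/N),\qquad
\delta(V)=\sum_{n,i}B_{ni}|\phi_N(n/N)-\bar\phi_i|^2 .
\]
By \eqref{eq:Gamma} and \eqref{eq:Glow},
\begin{equation}\label{eq:delta}
G_{e_1}\ge cN^{-3}\delta(V).
\end{equation}

\begin{lemma}\label{lem:regular}
There is $\delta_0>0$ such that, for all large $N$, $\delta(V)\le\delta_0$ implies $\Pr(\mathcal R_V)=1$.
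\end{lemma}
\begin{proof}
Otherwise, along a sequence $N\to\infty$, there are waveforms with $\delta(V)\to0$ and data vectors $s$ outside $\mathcal R_V$. The measures that put mass $|x_n|^2/N$ at $n/N$ have total mass at most $p_+$. After passing to a subsequence, they converge weakly to a measure $\mu$ on $[0,1]$. We show that
\begin{equation}\label{eq:sandwich}
p_-\,d\omega\le\mu\le p_+\,d\omega .
\end{equation}

For a continuous $\psi:\R^d\to\R$, consider the matrix
\[
\diag\big(\psi(\phi_N(n/N))\big)\,V-V\diag\big(\psi(\bar\phi_i)\big).
\]
If $\psi$ is a coordinate function, its Frobenius norm is at most $\sqrt{\delta(V)}$. All arguments of $\psi$ lie in a fixed compact set. So its spectral norm tends to zero for polynomial $\psi$, by telescoping, and then for continuous $\psi$, by uniform approximation.

Multiply this matrix on the left by $V^\Hh/N$. Evaluating the quadratic form at $s$, and taking the trace, give respectively
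\[
\int\psi(\phi)\,d\mu=\lim\frac1N\sum_i|s_i|^2\psi(\bar\phi_i),\qquad
\int\psi(\phi)\,d\omega=\lim\frac1N\sum_i\psi(\bar\phi_i).
\]
Taking $\psi\ge0$ shows that \eqref{eq:sandwich} holds for the images of the measures under $\phi$.

We next recover $\omega$ from $\phi(\omega)$. Let $a=(\mathbf 1,0,0)$, a common shift of all delays, and $a'=2\pi(0,\Im\beta,-\Re\beta)$, a common phase rotation. The derivatives of $h$ in these directions are $-j2\pi\omega h$ and $-j2\pi h$. Therefore,
\[
a^\T\phi(\omega)=\omega\,a'^\T\phi(\omega),\qquad\int_0^1a^\T\phi(\omega)\,d\omega=a^\T e_1=1 .
\]
The analytic function $a'^\T\phi$ is thus not identically zero, and its zero set is finite. This set is the preimage of a hyperplane under $\phi$, so it is also $\mu$-null. Outside it, $\omega=a^\T\phi/a'^\T\phi$ is a Borel function of $\phi$. This proves \eqref{eq:sandwich}.

Consequently, $J_V/N$ converges to $\int W\,d\mu$, which lies between $p_-J_\infty$ and $p_+J_\infty$. Since $\rho_-<p_-$ and $\rho_+>p_+$, the data vectors eventually lie in $\mathcal R_V$, a contradiction.
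\end{proof}

We can now prove (b). The event $\mathcal E'$ has probability one. If $\delta(V)\le\delta_0$, then so does $\mathcal E$, and Corollary~\ref{cor:opt} applies.

Otherwise, apply part (a) to $e_1,\dots,e_L$. By Proposition~\ref{prop:coh}, we may take $\eta=O(N^{-6})$, and we have $e_l^\T\Jb^{-1}e_l=O(N^{-1})$. By \eqref{eq:delta}, the difference of the two conditional ranging bounds is at least $c\delta_0N^{-3}-CN^{-4}$. This is positive for large $N$, uniformly in $V$.\hfill$\square$

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}
For one target, the modulus of the gain decouples from its phase and from the delay. Eliminating the phase shows that the ranging CRB is a fixed positive multiple of $1/\Phi(x)$, where
\[
\Phi(x)\triangleq\min_{a\in\R}\sum_n|x_n|^2(n-a)^2 .
\]
The function $\Phi$ is continuous. It is positive, and the FIM is invertible, exactly when $x$ has at least two nonzero entries.

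For $0<t<1$, take the twelve $12$th roots of unity together with the four points $\sqrt t\{\pm1,\pm j\}$. This constellation is symmetric and has $\E s_i^2=0$. After power normalization, its kurtosis is
\[
\kappa=\frac{4(3+t^2)}{(3+t)^2}<\frac43 .
\]
Normalization multiplies the CRB of every waveform by the same factor, so we omit it.

Consider OFDM first. With probability $4^{-N}$, all symbols lie on the inner ring, and $\Phi(s)=t\Phi(\mathbf 1)$. With probability $3N4^{-N}$, exactly one symbol lies on the outer ring. Choosing $a$ equal to its index then gives $\Phi(s)\le tN^3$. Hence, for every $t$,
\begin{equation}\label{eq:ofdmbad}
t\,\E\frac1{\Phi(s)}\ge4^{-N}\Big(\frac1{\Phi(\mathbf 1)}+\frac3{N^2}\Big).
\end{equation}

Let $q$ be uniform on $\{\pm1,\pm j\}^N$. By continuity, every unitary $V$ close enough to $I$ satisfies
\begin{equation}\label{eq:near}
\E\frac1{\Phi(Vq)}<\frac1{\Phi(\mathbf 1)}+\frac3{N^2}.
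\end{equation}
Choose such a $V$ with one further property: $Vs_0$ has no zero entry whenever $s_0\ne0$ has entries that are zero or $12$th roots of unity. This excludes only finitely many null sets of the unitary group.

Fix this $V$ and let $t\to0$. For every data pattern with at least one outer symbol, $\Phi(Vs)$ tends to a positive limit. For the remaining patterns, $\Phi(Vs)=t\Phi(Vq)>0$. So $J_V$ is always invertible for small $t$, and
\[
t\,\E\frac1{\Phi(Vs)}\to4^{-N}\,\E\frac1{\Phi(Vq)} .
\]
By \eqref{eq:near}, this limit is smaller than the right side of \eqref{eq:ofdmbad}. Any sufficiently small $t$ therefore gives the required constellation.\hfill$\square$

\end{document}
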